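\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\HH}{\mathbf H^3}
\newcommand{\LL}{\mathcal L}

\title{\textbf{Convex ancient solutions to the scalar curvature flow in hyperbolic three-space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the complete strictly convex ancient solutions of the flow of surfaces in $\HH$ by their intrinsic Gauss curvature. No curvature bound is assumed. A solution which is not stationary is either a shrinking sphere or sweeps out a tube about a geodesic. Each tube is swept out by exactly two nonstationary solutions: a translating surface isometric to Hamilton's cigar, and a compact oval.
\end{abstract}

\section{\textbf{Introduction}}

Ancient solutions describe the singularities of geometric flows, and for a few flows they are now completely known. Wang \cite{W} proved that a convex ancient curve shortening flow is a shrinking circle if it sweeps out the plane, and otherwise lies in a strip. Daskalopoulos, Hamilton and Sesum showed that the compact examples are the circles and the Angenent ovals \cite{DHS1}, and that the ancient Ricci flows on $S^2$ are the round spheres and the King--Rosenau solutions \cite{DHS2}. For the Euclidean Gauss curvature flow, Choi, Choi and Daskalopoulos \cite{CCD} classified the ancient solutions asymptotic to a cylinder with bounded $C^{1,1}$ cross section. Very recently Wang and Zhu \cite{WZ} classified all compact convex ones.

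In this paper we consider surfaces in hyperbolic space. Let $\kappa_1,\kappa_2$ be the principal curvatures with respect to the outer normal $\nu$, and let $K=\kappa_1\kappa_2$, $H=\kappa_1+\kappa_2$. The intrinsic curvature is $F=K-1$, and the scalar curvature flow is
\begin{equation}\label{flow}
\partial_tX=-(K-1)\nu .
\end{equation}
Andrews and Chen \cite{AC} proved that a closed surface with $K>1$ evolves smoothly under \eqref{flow}, keeps $K>1$, and contracts to a round point. Hu, Li, Wei and Zhou \cite{HLWZ} studied powers of this speed. Formally, \eqref{flow} lies between two of the flows above. On small scales it is the Gauss curvature flow. The metric evolves by $\partial_tg=-2Fh$, which is the Ricci flow when the second fundamental form $h$ equals $g$, as on a horosphere. To our knowledge the ancient solutions of \eqref{flow} have not been classified, even in the compact case.

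By a \emph{convex ancient solution} we mean a smooth solution $X:M\times(-\infty,T)\to\HH$ of \eqref{flow}, with $M$ connected and $(X,t)$ proper, such that each $X(\cdot,t)$ is an embedding with $\kappa_1,\kappa_2>0$ onto the boundary $M_t$ of a closed convex set $\Omega_t$. It \emph{sweeps out} the closure of $\bigcup_t\Omega_t$. The \emph{tube} $T_r$ is the set of points within distance $r$ of a geodesic. Horospheres and boundaries of tubes are flat, hence stationary. Our main results are as follows.

\begin{theorem}
Every convex ancient solution of \eqref{flow} has $K\ge1$. It is a stationary horosphere, or a family of shrinking spheres, or it sweeps out a tube.
\end{theorem}

\begin{theorem}
Let $r>0$. Up to isometries and time translations, there is at most one compact and at most one noncompact nonstationary convex ancient solution sweeping out $T_r$. Both exist and are rotationally symmetric. The noncompact one translates along the axis with speed $2/b^2$, where $b=\sinh r$, and its induced metric is the cigar $ds^2+b^2\tanh^2(s/b)\,d\theta^2$.
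\end{theorem}

\begin{corollary}
The convex ancient solutions of \eqref{flow} are the stationary horospheres and tubes, the shrinking spheres, and the two one-parameter families in Theorem 2.
\end{corollary}

\emph{Remark 1.} In $\mathbf R^3$ every bounded convex cross section, and also a slab, is swept out by a convex ancient Gauss curvature flow in the viscosity sense \cite{CCN,WZ}. In $\HH$ only round tubes occur. Our proofs use none of the classifications mentioned above, and no Harnack inequality.

The central step, Lemma 6, follows Wang's idea \cite{W} of showing that the increments of the width of a long convex body are summable backward in time. Wang and Zhu \cite{WZ} carry this out for the Gauss curvature flow by means of a volume identity. The scaling and affine normalizations used there are not available in $\HH$. We replace them by potential theory on the sphere at infinity, where $F\,d\mu$ becomes the Riesz measure of the horospherical support function. As in \cite{CCD}, uniqueness in a tube is proved by matching the ends with translating solutions.

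Section 2 proves Theorem 1. Section 3 constructs the translating solutions and proves the uniqueness part of Theorem 2. Section 4 constructs the compact solutions.

\section{\textbf{Proof of Theorem 1}}

Let $\LL=\dot K^{ij}\nabla_i\nabla_j$. In principal directions $\dot K=\operatorname{diag}(\kappa_2,\kappa_1)$. Fix $o\in\HH$, and let $\psi=\cosh\operatorname{dist}(o,\cdot)$ and $u=\langle\bar\nabla\psi,\nu\rangle$. The standard evolution equations in a space form reduce to
\begin{gather}
(\partial_t-\LL)h^i_j=\ddot K(\nabla^ih,\nabla_jh)+F^2\delta^i_j,\qquad (\partial_t-\LL)F=HF^2,\label{ev1}\\
(\partial_t-\LL)\psi=(K+1)u-H\psi,\qquad(\partial_t-\LL)u=KHu-(3K-1)\psi,\label{ev2}
\end{gather}
where $\ddot K(B,B)=2\det B$. The first lemma uses a localization like that of B.-L. Chen \cite{C} for the Ricci flow.

\begin{lemma}
A convex ancient solution satisfies $K\ge1$.
\end{lemma}

\emph{Proof.} Let $G=1-\sqrt K$, a convex function of $F$. Where $G>0$ we have $|F|\ge G$ and $H/(2\sqrt K)\ge\max\{1,H/2\}$, so
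$$(\partial_t-\LL)G\le-\frac{HF^2}{2\sqrt K}\le-\frac13(1+H)G^2 .$$
At such points $w=\log\psi$ satisfies $|(\partial_t-\LL)w|\le2(1+H)$ and $\dot K(\nabla w,\nabla w)\le H$. Let $\eta=(1-w/\Lambda)_+^2$ with $\Lambda\ge1$. At a positive spatial maximum of $\eta G$,
$$\partial_t(\eta G)\le(1+H)\,G\,\Big(-\frac{\eta G}3+\frac{12}\Lambda\Big).$$
Thus $y=\max\eta G\le1$ satisfies $y'\le-y^2/6$ whenever $y\ge72/\Lambda$. Since the solution is ancient, $y\le72/\Lambda$. Let $\Lambda\to\infty$. \qed

In particular $\Omega_t$ decreases in $t$. If $M$ is compact, then $\frac d{dt}|\Omega_t|=-4\pi$ by the Gauss--Bonnet theorem. The next estimate comes from \cite{A1,AC}; we recall the calculation.

\begin{lemma}
If $M$ is compact, then $\max_{M_t}|\kappa_1-\kappa_2|$ is nonincreasing.
\end{lemma}

\emph{Proof.} At a positive maximum of $\kappa_1-\kappa_2$, the Codazzi equations give $p:=\nabla_1h_{11}=\nabla_1h_{22}=\nabla_2h_{12}$ and $q:=\nabla_2h_{22}=\nabla_2h_{11}=\nabla_1h_{12}$. The terms $F^2$ in \eqref{ev1} cancel, and
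$$(\partial_t-\LL)(\kappa_1-\kappa_2)=4(p^2-q^2)-4\,\frac{\kappa_1p^2+\kappa_2q^2}{\kappa_1-\kappa_2}\le0.\qed$$

We now describe a time slice $\Omega=\Omega_t$ by its horospherical support function, see \cite{E,EGM}. Use the hyperboloid model with $o=(1,0)$, and identify the ideal boundary with $S^2$, with area measure $\sigma$. Put
$$B_\xi(x)=-\log\big(-\langle x,(1,\xi)\rangle\big),\qquad\varphi(\xi)=\sup_{x\in\Omega}B_\xi(x).$$
Then $\Omega=\{x:B_\xi(x)\le\varphi(\xi)\text{ for all }\xi\}$. Also $\min\varphi=D(o)$, where $D(x)=D(x,t)$ is the signed distance from $x$ to $M_t$, positive inside $\Omega$.

The function $\varphi$ is lower semicontinuous, and is $+\infty$ exactly at the ideal points of $\Omega$. The Gauss map, defined by $X+\nu=e^{\varphi(\xi)}(1,\xi)$, is a diffeomorphism of $M$ onto the complement of these points. It pulls $e^{2\varphi}g_{S^2}$ back to $g((I+h)\cdot,(I+h)\cdot)$. By the Codazzi equations this metric has curvature $F/\det(I+h)\in[0,1]$. Hence
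$$\omega=(1-\Delta\varphi)\,\sigma$$
is a nonnegative measure on $S^2$ of mass $4\pi$. Away from the ideal points, $\omega$ is the image of $F\,d\mu$ under the Gauss map, and $\omega\le e^{2\varphi}\sigma$. Green's formula reads
\begin{equation}\label{green}
\varphi(\xi)=A+\frac1{2\pi}\int\log\frac2{|\xi-\eta|}\,d\omega(\eta),\qquad A\le D(o)\le A+1 ,
\end{equation}
because the mean of $\varphi$ is $A+1$.

If $\Omega$ contains a ray ending at $N$, then $\varphi\ge-\log|\xi-N|-C$, so $\omega(\{N\})\ge2\pi$. Thus there are at most two ideal points. Their number is the number of ends of $M$, so they do not depend on $t$. By \eqref{green}, $\omega=4\pi\delta_N$ corresponds to a horoball, and $\omega=2\pi(\delta_N+\delta_S)$ to a tube.

Let $\gamma$ be a unit speed geodesic and take $o=\gamma(0)$. In cylindrical coordinates about $\gamma$ the metric is $d\rho^2+\sinh^2\!\rho\,d\theta^2+\cosh^2\!\rho\,dz^2$. We also use $(z,\theta)$ on $S^2$, with the poles at $z=\pm\infty$. Put $f=\varphi-\log\cosh z$, and let $\bar f(z)$ be its mean over $\theta$. By \eqref{green}, $\bar f$ is concave, and
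\begin{equation}\label{slope}
\omega\{z>s\}=2\pi\big(1+\bar f'(s+)\big),\qquad f=\bar f+\Gamma*\omega,
\end{equation}
where $\Gamma(z,\theta)=-\frac1{2\pi}\log|1-e^{-|z|+i\theta}|$. In particular $|\bar f'|\le1$. Also $f\ge\bar f-2$, since $\Gamma\ge-e^{-|z|}/2\pi$.

The support function with base point $\gamma(s)$ is $f+\log\cosh(z-s)$. Using the last two bounds for $|z-s|>3$, we obtain
\begin{equation}\label{depth}
\bar f(s)-5\le\min_{|z-s|\le3}f\le D(\gamma(s))\le\bar f(s).
\end{equation}
A point $(\rho,\theta,z)$ of $\Omega$ satisfies $\rho\le f(z,\theta)$, and a point of $\Omega$ at distance $d$ from $o$ in the direction $\xi$ satisfies $d\le\varphi(\xi)$. Therefore, if $m(z)\,dz$ is the volume of $\Omega$ between $z$ and $z+dz$,
\begin{gather}
\pi\sinh^2\big(D(\gamma(s))_+\big)\le m(s)\le\frac12\int_0^{2\pi}\sinh^2\big(f(s,\theta)_+\big)\,d\theta,\label{slice}\\
|\Omega\cap\{\pm z>0\}|\le\frac18\int_{\{\pm z>0\}}e^{2\varphi}\,d\sigma .\label{half}
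\end{gather}

\begin{lemma}
(i) If $\omega\{z\ge s+1\}$ and $\omega\{z\le s-1\}$ are at least $\delta>0$, then $D(\gamma(s))\ge-C(\delta)$.

(ii) For each $c\ge0$ there is $k=k(c)$ with the following property. If $D(\gamma(s))\ge-c$, then the Gauss map sends $M_t\cap\{z\le s-k\}$ into $\{z<s\}$, and $M_t\cap\{z\ge s+k\}$ into $\{z>s\}$.
\end{lemma}

\emph{Proof.} (i) Take $s=0$, and suppose $\operatorname{dist}(o,\Omega)=d$ is large. Then $\Omega$ lies in a half-space at distance $d$ from $o$, so $\varphi\le-d+C$ outside a disc of radius $1/2$ in $S^2$. One of the two given sets misses this disc, and its mass is at most $Ce^{-2d}$.

(ii) Let $x=(\rho,\theta,z)\in M_t$ have Gauss image $(z',\theta')$, with $z\le s\le z'$. Write $\zeta=(\cosh z',\sinh z',e^{i\theta'})$, so that $\nu=\zeta/|\langle x,\zeta\rangle|-x$. Choose $y\in\Omega$ within distance $c$ of $\gamma(s)$. Convexity gives $\langle y,\nu\rangle\le0$, that is, $|\langle y,\zeta\rangle|\ge|\langle y,x\rangle|\,|\langle x,\zeta\rangle|$. Hence
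$$e^c\cosh(z'-s)\ge e^{-c}\cosh\rho\,\cosh(s-z)\cdot e^{-\rho}\cosh(z'-z).$$
It follows that $\cosh(s-z)\le2e^{2c}$. The case $z'=\infty$ follows by continuity, and the other assertion is symmetric. \qed

We need the inequality of Brezis and Merle \cite{BM}, together with a version at the critical mass.

\begin{lemma}
For a measure $\mu\ge0$ on $S^2$, let $P(\xi)=\exp\big(\frac1\pi\int\log\frac2{|\xi-\eta|}\,d\mu(\eta)\big)$.

(i) If $|\mu|<2\pi$, then $\int P\,d\sigma\le C/(2\pi-|\mu|)$.

(ii) Let $Z\ge1$. If $|\mu|\le2\pi(1+c/Z)$ and every disc of radius $e^{-3Z}$ has mass at most $2\pi(1-\frac1{2Z})$, then $\int P\,d\sigma\le C(c)Z$.
\end{lemma}

\emph{Proof.} By Jensen's inequality, $P\le\int(2/|\xi-\eta|)^{|\mu|/\pi}\,d\mu/|\mu|$, which gives (i).

For (ii) let $\epsilon=e^{-3Z}/2$ and $d=|\xi-\eta|$. Write $P=P_1P_2$ according to
$$\log\frac2d=\log\frac2{\max\{d,\epsilon\}}+\log_+\frac\epsilon d .$$
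Since $\epsilon^{-1/Z}$ is bounded, Jensen's inequality gives $P_1\le C\int\max\{d,\epsilon\}^{-2}\,d\mu/|\mu|$. So $P_1\le C\epsilon^{-2}$ and $\int P_1\le CZ$.

Cover $S^2$ by discs $U_i$ of radius $\epsilon$ whose doubles have bounded overlap, and let $\mu_i=\mu(2U_i)$. On $U_i$ the function $P_1$ varies by a bounded factor. By Jensen's inequality again, the mean of $P_2$ on $U_i$ is at most $C/(2\pi-\mu_i)$. The discs with $\mu_i\le\pi$ therefore contribute at most $C\int P_1$ to $\int P$. There are at most $C$ other discs, and each contributes at most $CZ$. \qed

We call $(\gamma,Z)$ a \emph{neck of slope $\beta$ and length $Z$} if $|\bar f'-\beta|\le1/Z$ on $(-Z,Z)$. By \eqref{slope} this means
$$\omega\{z\ge Z\}\ge2\pi(1+\beta-1/Z),\qquad\omega\{z\le-Z\}\ge2\pi(1-\beta-1/Z).$$

\begin{lemma}
Let $0<\beta<1$. If $Z$ is large, depending only on $\beta$, then no time slice of a convex ancient solution has a neck of slope $\beta$ and length $Z$.
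\end{lemma}

\emph{Proof.} Suppose there is such a neck at time $t$, and put $\ell=\bar f(0,t)$. In this proof $C$ depends only on $\beta$. By Lemma 3(i), $D(\gamma(s),t)\ge-C$ for $|s|\le Z-1$, so $\ell\ge-C$. Let $L$ be a large constant, let $Z$ be large depending on $L$, and consider $\tau\in[t-Le^{2\ell},t]$.

For $Z/2\le s<Z$ we have $D(\gamma(s),t)\ge\ell+\beta Z/2-6$. A shrinking sphere of at least this radius loses volume at most $4\pi Le^{2\ell}$ during our time interval, so its radius decreases by less than $1$. By the comparison principle, $D(\gamma(s),\tau)\le D(\gamma(s),t)+1$. Thus $\bar f(s,\tau)\le\bar f(s,t)+6$ for these $s$. Since $\bar f(\cdot,\tau)$ is concave and lies above $\bar f(\cdot,t)$, we conclude that
$$|\bar f(s,\tau)-\ell-\beta s|\le C\ \text{ for }|s|<Z,\qquad|\bar f'(s,\tau)-\beta|\le C/Z\ \text{ for }|s|\le Z/2 .$$

In particular $\omega_\tau\{z\le Z/2\}\le2\pi-\pi\beta$, so $\Omega_\tau\cap\{z\le0\}$ is compact. By Lemma 3(ii), its volume decreases at a rate at least $\omega_\tau\{z\le-k\}\ge\pi(1-\beta)$. At time $t-Le^{2\ell}$ this volume is therefore at least $\pi(1-\beta)Le^{2\ell}$.

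On the other hand, $A\le\ell+C$ in \eqref{green}, and the part of $\omega$ in $\{z>Z/2\}$ contributes a bounded amount to $\varphi$ on $\{z<0\}$. By \eqref{half} and Lemma 4(i), the same volume is at most $Ce^{2\ell}$. For large $L$ this is a contradiction. \qed

\begin{lemma}
There is an absolute constant $Z_0$ such that, if some time slice of a convex ancient solution has a neck of slope $0$ and length $Z\ge Z_0$, then the solution sweeps out a tube.
\end{lemma}

\emph{Proof.} Let $(\gamma,Z)$ be such a neck at time $t$. Put
$$\ell=\bar f(0,t),\qquad Y=\cosh^2\big(D(\gamma(0),t)_+\big),\qquad t'=t-LYZ .$$
Here $L\ge1$ is an absolute constant chosen in Claim 2, and $Z_0$ will be large depending on $L$. The constants $C$ do not depend on $L$. By Lemma 3(i), $D(\gamma(s),\tau)\ge-C$ for $|s|\le Z-1$ and $\tau\le t$. So $\ell\ge-C$, and $e^{2\ell}$ is comparable to $Y$. Any ideal points lie in $\{|z|\ge Z\}$.

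\emph{Claim 1.} For $\tau\in[t',t]$ we have $\bar f(0,\tau)\le\ell_++1$ and
\begin{gather}
|\bar f'(s,\tau)|\le C/Z\quad\text{for }|s|\le Z/2,\label{flat}\\
\cosh^2\big(D(\gamma(0),\tau)_+\big)\le(1+CLZ^{-1/2})\,Y.\label{growth}
\end{gather}

Consider first the times $\tau\in[t',t]$ for which $\bar f(0,\tau)\le\ell_++1$. They form an interval ending at $t$. For such $\tau$, the concave function $\bar f(\cdot,\tau)$ is at least $\ell-1$ on $(-Z,Z)$, which gives \eqref{flat}. Hence $\mu:=\omega_\tau\{|z|<Z/2\}\le C/Z$.

Let $|s|\le Z/4$. By \eqref{slope} and \eqref{depth},
\begin{equation}\label{sharp}
\bar f(s,\tau)-C/Z\le D(\gamma(s),\tau)\le\bar f(s,\tau).
\end{equation}
Moreover $f-\bar f\le v+Ce^{-Z/4}$ on the circle $\{z=s\}$, where $v$ is the convolution of $\Gamma_+$ with the restriction of $\omega_\tau$ to $\{|z|<Z/2\}$. The integral of $e^{\pi\Gamma_+}$ over any circle $\{z=\text{const}\}$ is bounded. Convexity of the exponential and Jensen's inequality therefore give
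$$\int_0^{2\pi}(e^{2v}-1)\,d\theta\le\frac{2\mu}\pi\int_0^{2\pi}(e^{\pi v/\mu}-1)\,d\theta\le\frac CZ .$$
Inserting these bounds in \eqref{slice} and using \eqref{flat}, we find
$$\big|m(s,\tau)-\pi\sinh^2\big(\bar f(0,\tau)_+\big)\big|\le CYZ^{-1/2}\qquad\text{for }|s|\le\sqrt Z .$$

By Lemma 3(ii), the volume of $\Omega_\tau\cap\{|z|\le\sqrt Z\}$ decreases at a rate at most $\mu\le C/Z$. Integrating in time and dividing by $\sqrt Z$, we get
$$\sinh^2\big(\bar f(0,\tau)_+\big)-\sinh^2\ell_+\le CLYZ^{-1/2}.$$
For large $Z_0$ this implies $\bar f(0,\tau)<\ell_++1$. By continuity our interval is all of $[t',t]$. The last estimate and \eqref{sharp} give \eqref{growth}.

\emph{Claim 2.} At time $t'$ there is a neck $(\gamma',2Z)$ of slope $0$ such that $\operatorname{dist}(\gamma(0),\gamma'(0))\le Ce^{-Z/2}$.

We first find a disc of radius $e^{-3Z}$ which meets $\{z\ge Z/2\}$ and has $\omega_{t'}$-mass at least $2\pi(1-\frac1{2Z})$. If there is an ideal point in $\{z>0\}$, take the disc centered there. Otherwise $\Omega_\tau\cap\{z\ge0\}$ is compact. By Lemma 3(ii) and \eqref{flat}, its volume decreases at a rate at least $\pi$ on $[t',t]$. Thus
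$$|\Omega_{t'}\cap\{z>0\}|\ge\pi LYZ .$$
The restriction of $\omega_{t'}$ to $\{z>-Z/2\}$ has mass at most $2\pi(1+C/Z)$, and at most $C/Z$ of it lies in $\{z<Z/2\}$. If the required disc does not exist, Lemma 4(ii) applies to this restriction. The rest of $\omega_{t'}$ contributes a bounded amount to $\varphi$ on $\{z>0\}$, and $e^{2A}\le CY$. So \eqref{half} bounds the volume above by $CYZ$. We fix $L$ so large that this is impossible.

In the same way there is such a disc meeting $\{z\le-Z/2\}$. The two centers are within $Ce^{-Z/2}$ of the poles. Let $\gamma'$ be the geodesic joining them, with $\gamma'(0)$ its closest point to $\gamma(0)$. In the coordinates of $\gamma'$ the discs lie in $\{z\ge2Z\}$ and $\{z\le-2Z\}$. This proves Claim 2.

We now iterate, obtaining necks $(\gamma_j,2^jZ)$ at times $t_j\to-\infty$. The points $\gamma_j(0)$ converge to a point, which we take as $o$. Since $D$ is $1$-Lipschitz, \eqref{growth} gives $Y_{j+1}\le(1+CL(2^jZ)^{-1/2})Y_j$. Hence $D(o,t)$ stays bounded as $t\to-\infty$. By \eqref{green}, $\varphi(\cdot,t)$ increases to an integrable limit, which is the support function of the swept out region. Along a subsequence, $\omega_{t_j}\to2\pi(\delta_N+\delta_S)$ with $N,S$ antipodal. So that region is a tube. \qed

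\emph{Proof of Theorem 1.} If there are two ideal points, each $\Omega_t$ is a tube and the solution is stationary.

Suppose there is exactly one ideal point $N$, and write $\omega_t(\{N\})=2\pi(1+\beta)$ with $\beta\in[0,1]$. Along a geodesic ending at $N$ we have $\bar f'(s)\to\beta$ as $s\to\infty$. So $\Omega_t$ has necks of slope $\beta$ of every length, and $\beta\in\{0,1\}$ by Lemma 5. If $\beta=0$ at some time, Lemma 6 applies. Otherwise every $M_t$ is a horosphere, and the solution is stationary.

It remains to consider a compact solution which does not sweep out a tube. Let $t_j\to-\infty$ and $x_j\in M_{t_j}$. For each $j$, apply an isometry taking $x_j$ to $o$. The constants $A_j$ in \eqref{green} then lie in $[-1,0]$. After passing to a subsequence, $\omega_j\to\omega$ weakly and $\varphi_j\to\varphi$ in $L^1$, where $\varphi$ and $\omega$ satisfy \eqref{green}.

Since $|\Omega_{t_j}|\to\infty$, we may assume that $\Omega_{t_j}$ contains segments converging to a ray from $o$ to a point $N$. Hence $\omega(\{N\})=2\pi(1+\beta)$ with $\beta\in[0,1]$. For every $Z$, the sets $\Omega_{t_j}$ with $j$ large have a neck of slope $\beta$ and length $Z$. By Lemmas 5 and 6, $\beta=1$. So $\varphi$ is the support function of a horoball $\mathcal B$ centered at $N$.

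Every local Hausdorff limit of $\Omega_{t_j}$ has support function at most $\varphi$, so it lies in $\mathcal B$. Conversely, \eqref{green} gives $\liminf\varphi_j(\xi_j)\ge\varphi(\xi)$ whenever $\xi_j\to\xi$. So each interior point of $\mathcal B$ lies in $\Omega_{t_j}$ for large $j$. Thus $\Omega_{t_j}\to\mathcal B$, and $o\in\partial\mathcal B$.

The set $\Omega_{t_j-1}$ contains $\Omega_{t_j}$ and exceeds it in volume by $4\pi$. Hence $D(o,t_j-1)$ is bounded. Any limit of its support functions is at least $\varphi$, so the limit measure is again $4\pi\delta_N$. The limit set is a horoball centered at $N$ which exceeds $\mathcal B$ by finite volume, and so it equals $\mathcal B$.

In the upper half-space model let $\mathcal B=\{y\ge1\}$ and $o=(0,1)$. For $t\in[t_j-1,t_j]$, the surfaces $M_t$ near $o$ are graphs $y=y_j(x,t)$ over $\{|x|<1\}$, and $y_j\to1$ uniformly. These functions solve
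$$y_t=y\sqrt{1+|Dy|^2}\,\Big(\frac{\det(I+Dy\otimes Dy+yD^2y)}{(1+|Dy|^2)^2}-1\Big).$$
The equation is smooth and uniformly parabolic near the solution $y\equiv1$. It becomes degenerate parabolic everywhere if the determinant is replaced by the product of the positive parts of the eigenvalues, and this does not affect the $y_j$. For such an equation, Y.~Wang's parabolic version \cite[Theorem 1.1]{YW} of Savin's theorem \cite{S} states that a solution close enough to $1$ in $L^\infty(Q_1)$ is as close to $1$ in $C^2(Q_{1/2})$ as we wish. Hence both principal curvatures at $x_j$ tend to $1$.

Choose $x_j$ to maximize $|\kappa_1-\kappa_2|$ on $M_{t_j}$. Lemma 2 now shows that every $M_t$ is totally umbilic, hence a sphere. \qed

\section{\textbf{Proof of the uniqueness part of Theorem 2}}

In this section $M_t$ is a nonstationary convex ancient solution sweeping out $T_r$, and we use cylindrical coordinates about the axis. If $M$ is noncompact, we put its ideal point at $z=-\infty$. We begin by reflecting from $t=-\infty$, as in \cite{BLT}. In $\HH$ this is easy to start, because a plane at positive distance from the axis cuts off a compact part of $T_r$.

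\begin{lemma}
$M_t$ is rotationally symmetric about the axis.
\end{lemma}

\emph{Proof.} Let $\Pi$ be a plane at distance $\delta\in(0,r)$ from the axis. Let $E$ be the closed half-space bounded by $\Pi$ which misses the axis, and let $\iota$ be the reflection in $\Pi$. We claim that $\iota(\Omega_t\cap E)\subset\Omega_t$ for all sufficiently negative $t$.

On the compact set $\Pi\cap\partial T_r$, the outer normal of $T_r$ points strictly into $E$. Normals of convex sets converge under Hausdorff convergence. So there is $\epsilon>0$ such that, for very negative $t$, the outer normal of $M_t$ in the $\epsilon$-neighborhood of $\Pi$ has positive product with the gradient of the signed distance to $\Pi$. If $x\in\Omega_t\cap E$ lies in this neighborhood, the segment from $x$ to $\iota x$ therefore cannot leave $\Omega_t$. The remaining points of $T_r\cap E$ are mapped by $\iota$ into a compact subset of the interior of $T_r$. This subset lies in $\Omega_t$ for very negative $t$, and the claim follows.

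Since the caps $\Omega_t\cap E$ are compact, Alexandrov's reflection principle (see \cite{Ch}, and \cite[Section 6]{AW} for hyperbolic space) shows that the inclusion persists at all later times. Letting $\delta\to0$ from either side, we see that $\Omega_t$ is symmetric in every plane containing the axis. \qed

From now on $s$ is arclength along a meridian, increasing with $z$. Put
$$R=\sinh\rho,\qquad b=\sinh r,\qquad a=\pi b^2,\qquad c=2\pi/a .$$
Then $m=\pi R^2$ and
\begin{equation}\label{rot}
F=-\frac{R_{ss}}R,\qquad z_s=\frac{\sqrt{1+R^2-R_s^2}}{1+R^2}.
\end{equation}
So $R$ is concave in $s$, $|R_s|\le1$, and $R/(1+b^2)\le z_s\le1$. Let $V(z,t)$ be the volume of the part of $\Omega_t$ to the right of $z$. By the Gauss--Bonnet theorem,
\begin{equation}\label{V}
V_z=-m,\qquad V_t=-2\pi(1+R_s).
\end{equation}
Here we set $R_s=-1$ beyond the right tip and $R_s=1$ beyond the left tip. For surfaces of revolution, \eqref{V} is equivalent to \eqref{flow}.

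Equation \eqref{V} has a maximum principle. Suppose $V-\tilde V$ has a positive interior maximum in $z$, where $V,\tilde V$ come from any two solutions of revolution. There $m=\tilde m$. If $m>0$, then $m_z\ge\tilde m_z$, so $R_s\ge\tilde R_s$ and $V_t\le\tilde V_t$. If $m=0$, the point lies at or beyond the left tip of the first solution, so $V_t=-4\pi\le\tilde V_t$. Thus a positive interior maximum cannot increase.

We next construct the translating solutions. Take $R=b\tanh(|s|/b)$ for $s\le0$, and define $z$ by \eqref{rot}. Since
$$1+R^2-R_s^2=R^2(1+2b^{-2}-R^2b^{-4}),$$
this gives a smooth complete embedded surface with $F>0$, asymptotic to $\partial T_r$. It satisfies $2\pi(1+R_s)=cm$. By \eqref{V}, it solves \eqref{flow} when translated to the left with speed $c=2/b^2$.

The difference $a-m$ decays exponentially as $z\to-\infty$. After a translation, the volume function of this solution is therefore
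$$V^a(z,t)=\Phi_a(-2\pi t-az).$$
The function $\Phi_a(\xi)$ is nondecreasing, is at least $\xi_+$, and vanishes for $\xi\le-C$. It depends continuously on $a$, and $\Phi_a(\xi)-\xi\to0$ as $\xi\to\infty$, locally uniformly in $a$.

In the compact case we normalize time by $|\Omega_t|=-4\pi t$.

\begin{lemma}
After a translation along the axis, $\sup_{z\ge0}|V(z,t)-V^a(z,t)|\to0$ as $t\to-\infty$.
\end{lemma}

\emph{Proof.} As $t\to-\infty$, we have $R\to b$ locally uniformly in $z$, so $R_s(0,t)\to0$ by concavity. Hence $V(0,t)=(2\pi+o(1))|t|$. Since $m\le a$, the right tip $z_+(t)$ is at least $(c-o(1))|t|$. The same holds for the left tip, if there is one.

Fix $\lambda\in(0,1)$ and let $J_t=\{|z|\le\lambda c|t|\}$. By concavity, $|R_s|+|m_z|\le C/|t|$ on $J_t$ at all times $\tau\le t$, where $C$ depends on $\lambda$ and $b$. Since $m_t=2\pi\partial_zR_s$, the nonnegative function $m(\cdot,2t)-m(\cdot,t)$ has integral at most $C$ over $J_t$. Its Lipschitz constant is at most $C/|t|$, so it is bounded by $C|t|^{-1/2}$. Summing over the times $2^jt$ and using concavity again, we obtain
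\begin{equation}\label{decay}
0\le a-m\le C|t|^{-1/2}\ \text{ on }J_t,\qquad|R_s(0,t)|\le C|t|^{-3/2}.
\end{equation}
Thus $V(0,t)+2\pi t$ converges as $t\to-\infty$. Translate so that the limit is $0$.

By \eqref{decay}, at $z=\lambda c|t|$ we have $R\ge b/2$ and $V=(2\pi(1-\lambda)+o(1))|t|$. By concavity of $R$ and the bounds on $z_s$, this volume is at least $c_1(z_+-\lambda c|t|)$, with $c_1>0$ depending only on $b$. As $\lambda<1$ is arbitrary, $z_+(t)=(c+o(1))|t|$.

Let $\epsilon>0$, and let $a'<a<a''$ be close to $a$. We claim that for all sufficiently negative $\tau$,
\begin{equation}\label{barrier}
V^{a''}(z,\tau)-\epsilon\le V(z,\tau)\le V^{a'}(z,\tau)+\epsilon\qquad\text{for }z\ge0 .
\end{equation}

For the upper bound take $\lambda\in(a'/a,1)$. On $[0,\lambda c|\tau|]$ we have $m\ge a'$, so $V\le2\pi|\tau|-a'z+\epsilon$. On $[\lambda c|\tau|,z_+]$,
$$V\le\big(2\pi(1-\lambda)+o(1)\big)|\tau|\le2\pi|\tau|-a'z .$$
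Beyond $z_+$ we have $V=0$.

For the lower bound, note that $V\ge(2\pi|\tau|-az)_+-\epsilon/2$. Put $\xi=2\pi|\tau|-a''z$, and choose $\Xi$ so that $\Phi_{a''}(\xi)\le\xi+\epsilon/2$ for $\xi\ge\Xi$. This settles the range $\xi\ge\Xi$. If $\xi<\Xi$ and $\Phi_{a''}(\xi)>0$, then $\xi$ is bounded and $z$ is of order $|\tau|$. In that case $2\pi|\tau|-az=\xi+(a''-a)z\ge\Phi_{a''}(\Xi)$. This proves \eqref{barrier}.

At $z=0$, the inequalities \eqref{barrier} hold for all $\tau\le t(\epsilon)$, with $t(\epsilon)$ independent of $a'$ and $a''$. By the maximum principle, \eqref{barrier} holds for all $z\ge0$ and $\tau\le t(\epsilon)$. Now let $a',a''\to a$. \qed

\emph{Proof of the uniqueness part of Theorem 2.} Suppose $M$ is compact, and translate as in Lemma 8. The volume to the left of $z=0$ is $4\pi|t|-V(0,t)=2\pi|t|+o(1)$. So Lemma 8 applies to the left end with the same translation. Any two compact solutions normalized in this way satisfy $\sup_{z\in\mathbf R}|V-\tilde V|\to0$ as $t\to-\infty$. At each time, $V-\tilde V$ vanishes for large $|z|$. The maximum principle gives $V\equiv\tilde V$, so the solutions coincide.

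Suppose $M$ is noncompact. Then $R$ is positive, bounded and concave on a half-line. So $|R_s|$ is nondecreasing in $z$ and tends to $0$ as $z\to-\infty$. By \eqref{V} and our normalization,
$$V(z,t)+2\pi t+az=-2\pi\int_{-\infty}^tR_s(z,\tau)\,d\tau .$$
By \eqref{decay}, the right side tends to $0$ uniformly in $z\le0$ as $t\to-\infty$. By dominated convergence, it tends to $0$ locally uniformly in $t$ as $z\to-\infty$. The same is true for $V^a$. With Lemma 8, the maximum principle on the whole line gives $V\equiv V^a$. \qed

\section{\textbf{Proof of the existence part of Theorem 2}}

It remains to construct the compact solution. Let $I_t$ be the intersection of the translating region with volume function $V^a$ and its reflection in $\{z=0\}$. For very negative $t$,
$$|I_t|=2\Phi_a(-2\pi t)=4\pi|t|+e(t),\qquad0\le e(t)\to0\ \text{ as }t\to-\infty .$$
On $\partial I_t$ the function $R$ is even and strictly concave in $s$, with one corner. Smoothing the corner and using \eqref{rot}, we can approximate $\partial I_t$ by smooth closed surfaces of revolution with $K>1$. Applying this at a time slightly later than $-j$, we obtain such a surface enclosing a body $\Omega^j\subset I_{-j}$ with $|\Omega^j|\ge4\pi j-1/j$.

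Let $\Omega^j_t$ be the solution starting from $\Omega^j$ at time $-j$. By \cite{AC} it is smooth, with $K>1$, until its volume vanishes. By the comparison principle and the volume identity,
\begin{equation}\label{inner}
\Omega^j_t\subset I_t,\qquad|I_t\setminus\Omega^j_t|\le e(t)+1/j .
\end{equation}
By convexity and rotational symmetry, there is $t_1<0$ such that $\Omega^j_t$ contains a fixed ball about $o=\gamma(0)$ for all large $j$ and $-j\le t\le t_1$.

Fix $t_0<t_1$. On $[t_0-1,t_1]$ we then have $u\ge2\delta>0$ and $\psi\le C$, uniformly in $j$. Following Tso \cite{T}, let $w=F/(u-\delta)$. By \eqref{ev1} and \eqref{ev2}, at a spatial maximum of $w$,
$$\partial_t\log w\le-H+\frac{(3K-1)\psi-\delta KH}{u-\delta}.$$
Since $H\ge2\sqrt K$, this gives $\frac d{dt}\max w\le-C^{-1}(\max w)^{5/2}$ whenever $\max w$ is large. Hence $F\le C$ on $[t_0,t_1]$.

The principal curvature $\kappa$ along the parallels satisfies $\kappa^2=1+(1-R_s^2)/R^2$. Integrating $R_{ss}=-FR$ from the tips, we get $1\le\kappa^2\le1+\max F$. The other principal curvature is $K/\kappa$. So both are bounded above and below, and the equation is uniformly parabolic.

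For uniformly parabolic fully nonlinear equations in two space variables, a $C^2$ bound implies an interior $C^{2,\alpha}$ bound \cite[Theorem 5]{A2}. Schauder estimates then control all derivatives. A diagonal subsequence converges smoothly to a compact, rotationally symmetric, convex ancient solution. By \eqref{inner} it sweeps out $T_r$. This completes the proof of Theorem 2, and Corollary 1 follows from Theorems 1 and 2. \qed

\end{document}
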